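\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\en}{\mathrm{e}_n}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}

\title[Fractional Morrey extremals at infinity]{Fractional Morrey extremals:\\ A short proof of the limit at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B40, 46E35}

\begin{document}

\begin{abstract}
Tavakoli proved that, in dimensions $n\geq 2$, the extremals of the fractional Morrey inequality converge at infinity. We give an elementary proof, which consists of inserting one test function into the Euler--Lagrange equation. The argument also covers $n=1$ and gives a power rate of convergence.

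\smallskip
\noindent\textsc{Keywords: fractional Sobolev spaces, Morrey's inequality, fractional $p$-Laplacian, decay at infinity}
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 1$, $0<s<1$ and $p<\infty$ with $sp>n$. Let $\Dcal^{s,p}(\R^n)$ be the space of locally integrable functions $u$ for which
\[
[u]_{W^{s,p}(\R^n)}^p:=\iint_{\R^n\times\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\dd x\dd y<\infty .
\]
Each such function is identified with its continuous representative, and it satisfies the fractional Morrey inequality (see \cite{P,BPS})
\begin{equation}\label{eq:morrey}
[u]_{C^{s-\frac np}(\R^n)}:=\sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|^{s-\frac np}}\leq C_\star [u]_{W^{s,p}(\R^n)} .
\end{equation}
Here $C_\star$ denotes the smallest admissible constant. An \emph{extremal} is a function for which \eqref{eq:morrey} is an equality.

For the classical Morrey inequality, Hynd and Seuffert established the existence and symmetry of extremals \cite{HS1,HS2} and, when $n\geq 2$, their convergence at infinity at a power rate \cite{HS3}. Hynd, Larson and Lindgren \cite{HLL} later found an explicit rate. Nonconstant extremals of \eqref{eq:morrey} were constructed by Tavakoli \cite{T} and by Brasco, Prinari and Sk \cite{BPS}. Tavakoli also showed that the supremum in \eqref{eq:morrey} is attained at some pair of points $x_0,y_0$. His main result, \cite[Theorem 6.1]{T}, is that for $n\geq2$ every extremal satisfies
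\[
\lim_{|x|\to\infty}u(x)=\tfrac12\bigl(u(x_0)+u(y_0)\bigr).
\]
The proof in \cite{T} passes to a blow-down limit and removes its singularity at the origin by means of Perron solutions in a slit ball. It relies on interior H\"older estimates, the equivalence of weak and viscosity solutions, comparison and strong maximum principles, and a Liouville theorem.

Our purpose is to prove this result without any of these tools. After a normalization, $u$ is odd and $u(\pm\en)=\pm1$. We show that
\[
|u(x)|\leq |x|^{-\beta}\qquad\text{for some }\beta=\beta(n,s,p)>0,
\]
in every dimension $n\geq1$. To do so we test the Euler--Lagrange equation with $(u-|x|^{-\beta})_+$. The function $|x|^{-\beta}$ is not a supersolution, so this produces an error term, whose coefficient tends to zero with $\beta$. On the other hand, oddness forces $u\leq0$ on at least half of every ball centered at the origin. The interaction with this set produces a term of the same form and the opposite sign, whose coefficient does not depend on $\beta$. For small $\beta$ the test function must therefore vanish. The properties of $u$ that we need are proved in Section \ref{sec:sym}, and the estimate in Section \ref{sec:limit}. Apart from \eqref{eq:morrey}, we use only basic integration theory.

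Several ingredients come from earlier work. The content of Section \ref{sec:sym} is known from \cite{T}, which follows \cite{HS1,HS2}. Testing with the positive part of a difference is the usual proof of the weak comparison principle, as in Lindgren and Lindqvist \cite{LL}. Our use of polar coordinates goes back to Frank and Seiringer \cite{FS}. Up to sign and normalization, the constant $c(\beta)$ below is the one in the formula for the fractional $p$-Laplacian of a power; see \cite[Appendix A]{BMS} and \cite[Theorem 1.1]{DQ}. The idea that a set of positive density can compensate for the error made by a small power underlies the H\"older estimates of Silvestre \cite{S} and Lindgren \cite{L}. The closest use of this effect that we know of is by Biswas and Quaas \cite{BQ}, who obtain decaying supersolutions in cones from zero exterior values. What we add is the observation that, for an extremal, oddness supplies such a set, and that the whole comparison can be done in one step in the weak formulation.

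\section{Preliminaries}

\subsection{Notation}
We write $J_p(a)=|a|^{p-2}a$, which is increasing in $a\in\R$, and $a_+=\max\{a,0\}$. The open ball with center $x$ and radius $r$ is $B(x,r)$, and $\chi_E$ is the indicator function of $E$. The sphere $\Sbb^{n-1}$ carries its surface measure, which is the counting measure if $n=1$. The letter $C$ denotes constants depending only on $n$, $s$ and $p$.

\subsection{Polar coordinates}
We shall group pairs of points $(x,y)$ according to the ratio $t=|y|/|x|$. For $0<t<1$ and a Borel function $F(x,y)$, set
\[
\langle F\rangle_t:=t^{n-1}\int_0^\infty\iint_{\Sbb^{n-1}\times\Sbb^{n-1}}
\frac{F(r\omega,tr\theta)}{|\omega-t\theta|^{n+sp}}\dd\theta\dd\omega\; r^{n-1-sp}\dd r .
\]
The substitution $x=r\omega$, $y=tr\theta$ and Fubini's theorem give
\begin{equation}\label{eq:polar}
\iint_{|y|<|x|}\frac{F(x,y)}{|x-y|^{n+sp}}\dd x\dd y=\int_0^1\langle F\rangle_t\dd t ,
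\end{equation}
provided that $F\geq0$ or that the left-hand side converges absolutely. Put
\[
k(t):=t^{n-1}\int_{\Sbb^{n-1}}\frac{\dd\theta}{|\en-t\theta|^{n+sp}} .
\]
If $F$ depends on only one of its variables, say through a function $\psi\geq0$, then
\begin{equation}\label{eq:scaling}
\langle\psi(x)\rangle_t=k(t)\int_{\R^n}\frac{\psi(z)}{|z|^{sp}}\dd z,
\qquad
\langle\psi(y)\rangle_t=t^{sp-n}\,k(t)\int_{\R^n}\frac{\psi(z)}{|z|^{sp}}\dd z .
\end{equation}
For the first identity, integrate in $\theta$ and use rotation invariance. For the second, integrate in $\omega$, using $|\omega-t\theta|=|\theta-t\omega|$, and take $tr$ as the new radial variable.

\section{Symmetry of extremals}\label{sec:sym}

We call an extremal $u$ \emph{normalized} if $u(\pm\en)=\pm1$ and the supremum in \eqref{eq:morrey} is attained at the pair $\en,-\en$.

\begin{lemma}\label{lm:basic}
A normalized extremal $u$ satisfies $u(-x)=-u(x)$ and $|u(x)|\leq1$ for all $x\in\R^n$. Moreover, for every $\phi\in\Dcal^{s,p}(\R^n)$ with $\phi(\pm\en)=0$,
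\begin{equation}\label{eq:EL}
\iint_{|y|<|x|}\frac{J_p(u(x)-u(y))\,(\phi(x)-\phi(y))}{|x-y|^{n+sp}}\dd x\dd y=0,
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $\Acal$ be the convex set of all $v\in\Dcal^{s,p}(\R^n)$ with $v(\pm\en)=\pm1$. For $v\in\Acal$,
\[
C_\star[v]_{W^{s,p}(\R^n)}\geq\frac{|v(\en)-v(-\en)|}{2^{s-\frac np}}
=[u]_{C^{s-\frac np}(\R^n)}=C_\star[u]_{W^{s,p}(\R^n)} .
\]
Thus $u$ minimizes the Sobolev seminorm over $\Acal$. If $v$ is also a minimizer, the strict convexity of $a\mapsto|a|^p$, applied to $\frac12(u+v)\in\Acal$, shows that $v(x)-v(y)=u(x)-u(y)$ almost everywhere. Hence $v-u$ is constant, and $v=u$. The functions $-u(-x)$ and $\max\{-1,\min\{u,1\}\}$ lie in $\Acal$ and have seminorm at most that of $u$. So both are equal to $u$.

Finally, $u+\tau\phi\in\Acal$ for all $\tau\in\R$, so the derivative of $[u+\tau\phi]^p_{W^{s,p}(\R^n)}$ vanishes at $\tau=0$. This is \eqref{eq:EL} with the integral taken over $\R^n\times\R^n$, where it converges absolutely by H\"older's inequality. Since the integrand is symmetric in $x$ and $y$, we may restrict it to $|y|<|x|$.
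\end{proof}

\section{Limit at infinity}\label{sec:limit}

\begin{theorem}\label{thm:main}
Let $n\geq1$, $0<s<1$ and $sp>n$. There is $\beta=\beta(n,s,p)>0$ with the following property. If $u$ is an extremal and $x_0\neq y_0$ are such that
\[
[u]_{C^{s-\frac np}(\R^n)}=\frac{|u(x_0)-u(y_0)|}{|x_0-y_0|^{s-\frac np}},
\]
then for all $x\neq\frac12(x_0+y_0)$,
\begin{equation}\label{eq:decay}
\left|u(x)-\frac{u(x_0)+u(y_0)}2\right|\leq\frac{|u(x_0)-u(y_0)|}{2}
\left(\frac{|x_0-y_0|}{|2x-x_0-y_0|}\right)^{\beta}.
\end{equation}
In particular,
\[
\lim_{|x|\to\infty}u(x)=\tfrac12\bigl(u(x_0)+u(y_0)\bigr).
\]
\end{theorem}

We first record two facts about the function with which $u$ will be compared.

\subsection{The barrier}
For $0<\beta\leq\frac1p$, let $g(x):=|x|^{-\beta}$ and
\[
c(\beta):=\int_0^1(t^{-\beta}-1)^{p-1}\bigl(1-t^{sp-n+\beta(p-1)}\bigr)k(t)\dd t .
\]

\begin{lemma}\label{lm:barrier}
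The function $\bar g:=\min\{g,1\}$ belongs to $\Dcal^{s,p}(\R^n)$, and $c(\beta)\to0$ as $\beta\to0$.
\end{lemma}

\begin{proof}
Let $|y|<|x|$. If $|x|\leq1$, then $\bar g(y)=\bar g(x)$. If $|x|>1$, then
\[
0\leq\bar g(y)-\bar g(x)\leq1-\frac{\bar g(x)}{\bar g(y)}\leq 1-\Bigl(\frac{|y|}{|x|}\Bigr)^{\beta}\leq1-\frac{|y|}{|x|}\leq\frac{|x-y|}{|x|}.
\]
Since $n<sp<p$, it follows that
\[
[\bar g]^p_{W^{s,p}(\R^n)}\leq2\int_{|x|>1}\frac1{|x|^{p}}\int_{|h|<2|x|}|h|^{p-n-sp}\dd h\dd x
=C\int_{|x|>1}\frac{\dd x}{|x|^{sp}}<\infty .
\]

Next, the definition of $k$ gives
\[
c(\beta)=\int_{B(0,1)}\frac{(|z|^{-\beta}-1)^{p-1}\bigl(1-|z|^{sp-n+\beta(p-1)}\bigr)}{|\en-z|^{n+sp}}\dd z .
\]
The integrand decreases pointwise to zero as $\beta\downarrow0$, so it suffices to see that it is integrable for $\beta=\frac1p$. For $|z|<\frac12$ it is then at most $C|z|^{\frac1p-1}$. For $|z|\geq\frac12$ the numerator is at most $C(1-|z|)^p$, so the integrand is at most $C|\en-z|^{p-n-sp}$. Both bounds are integrable over $B(0,1)$.
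\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
There is nothing to prove if $u$ is constant. Otherwise $u(x_0)\neq u(y_0)$. A similarity of $\R^n$ taking $\en,-\en$ to $x_0,y_0$, together with an affine change of the values of $u$, multiplies both sides of \eqref{eq:morrey} by the same factor. We may therefore assume that $u$ is normalized, and \eqref{eq:decay} becomes $|u|\leq g$. As $u$ is odd, it is enough to prove that $u\leq g$.

Using Lemma \ref{lm:barrier}, fix $\beta=\beta(n,s,p)\in(0,\frac1p]$ so small that
\[
c(\beta)<c_0:=2^{-n-sp-1}|B(0,1)| .
\]
Let $\phi:=(u-\bar g)_+\in\Dcal^{s,p}(\R^n)$. Because $u\leq1$, this function vanishes on the closed unit ball, and it equals $(u-g)_+$ away from the origin. In particular, it is admissible in \eqref{eq:EL}. The function $\psi:=\bar g^{\,p-1}\phi$, which equals $g^{p-1}\phi$ away from the origin, takes values in $[0,1]$ and also vanishes on the unit ball. Since $sp>n$,
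\[
I:=\int_{\R^n}\frac{\psi(x)}{|x|^{sp}}\dd x<\infty .
\]
We will show that $I=0$. For $0<|y|<|x|$, define
\begin{align*}
F(x,y)&:=J_p(u(x)-u(y))\,(\phi(x)-\phi(y)),\\
G(x,y)&:=J_p(g(x)-g(y))\,(\phi(x)-\phi(y)),\\
H(x,y)&:=\psi(x)\,\chi_{\{u\leq0\}}(y).
\end{align*}

\smallskip
\noindent\textit{Step 1.} We claim that
\begin{equation}\label{eq:pointwise}
F\geq G+H .
\end{equation}
If $\phi(x)>\phi(y)$, then $(u-g)(x)>(u-g)(y)$, that is, $u(x)-u(y)>g(x)-g(y)$. If $\phi(x)<\phi(y)$, the opposite inequality holds. As $J_p$ is increasing, $F\geq G$ in all cases, which proves \eqref{eq:pointwise} where $H=0$. Where $H>0$, we have $u(x)>g(x)$ and $u(y)\leq0$, and so $\phi(y)=0$. Hence $F\geq g(x)^{p-1}\phi(x)=H$, while $G\leq0$ because $g(x)<g(y)$.

\smallskip
\noindent\textit{Step 2.} We compute the contribution of $G$. If $|y|=t|x|$ with $0<t<1$, then
\[
g(y)-g(x)=(t^{-\beta}-1)\,g(x)=(t^{-\beta}-1)\,t^\beta g(y),
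\]
and consequently
\[
G(x,y)=-(t^{-\beta}-1)^{p-1}\bigl(\psi(x)-t^{\beta(p-1)}\psi(y)\bigr).
\]
By \eqref{eq:scaling}, the integral $\langle G\rangle_t$ converges absolutely for each $t$, and
\[
\langle G\rangle_t=-(t^{-\beta}-1)^{p-1}\bigl(1-t^{sp-n+\beta(p-1)}\bigr)k(t)\,I .
\]
Therefore
\begin{equation}\label{eq:loss}
\int_0^1\langle G\rangle_t\dd t=-c(\beta)\,I .
\end{equation}

\smallskip
\noindent\textit{Step 3.} We estimate the contribution of $H$. Since $u$ is odd, the set $\{u\leq0\}$ occupies at least half of the ball $B(0,|x|)$. For $y$ in this ball, $|x-y|\leq2|x|$. So \eqref{eq:polar} gives
\begin{equation}\label{eq:gain}
\int_0^1\langle H\rangle_t\dd t
=\int_{\R^n}\psi(x)\int_{B(0,|x|)\cap\{u\leq0\}}\frac{\dd y}{|x-y|^{n+sp}}\dd x
\geq c_0\,I .
\end{equation}

\smallskip
\noindent\textit{Step 4.} By \eqref{eq:EL} and \eqref{eq:polar}, the integral $\langle F\rangle_t$ converges absolutely for almost every $t$, and $\int_0^1\langle F\rangle_t\dd t=0$. Combining this with \eqref{eq:pointwise}, \eqref{eq:loss} and \eqref{eq:gain}, we find
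\[
0=\int_0^1\langle F\rangle_t\dd t\geq\int_0^1\langle G\rangle_t\dd t+\int_0^1\langle H\rangle_t\dd t\geq\bigl(c_0-c(\beta)\bigr)I .
\]
Thus $I=0$. Since $\phi$ is continuous, it vanishes identically, which means that $u\leq g$. \qed

\begin{remark}
The term $H$ has no counterpart for the classical Morrey inequality. Indeed, for $s=1$ and $n=1$ the normalized extremal is $\max\{-1,\min\{x,1\}\}$, which does not tend to zero; see \cite[Remark 1.3]{HLL}. For $s<1$, the lack of a limit at infinity when $n=1$ is the reason given in \cite{T} for restricting the result on the sign of extremals in half-spaces to $n\geq2$. Theorem \ref{thm:main} provides this limit. We make no claim that our exponent $\beta$ is optimal.
\end{remark}

\end{document}
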